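\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Standing waves and first integrals of the conformal flow]
{Standing waves and first integrals of the cubic conformal flow on $\mathbb{S}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the cubic conformal flow, the resonant system of the conformally invariant cubic wave equation on the three-sphere. Its many explicit solutions have suggested that it may be integrable. We find a hidden symmetry behind the explicit standing waves: the flow commutes with composition by every finite Blaschke product. The images of the lowest eigenmode under this symmetry are all the standing waves. We then prove that the flow is not integrable. The five known conserved quantities generate all polynomial and all rational first integrals, and every first integral that is meromorphic near the origin depends on them. As a consequence, an analytic Lax operator cannot produce a new conservation law, the quantized flow has no new few-body charges, and the spherically symmetric wave equation has at most four independent first integrals analytic at the origin.
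\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The conformally invariant cubic wave equation on the unit three-sphere,
\begin{equation}\label{wave}
\phi_{tt}-\Delta\phi+\phi+\phi^3=0,
\end{equation}
has integer linear frequencies, so its modes interact resonantly however small their amplitudes are. For small spherically symmetric solutions, the slow evolution of the amplitudes $\{\alpha_n(t)\}_{n\in\N}$ is described by the \emph{cubic conformal flow} derived in \cite{bal}:
\begin{equation}\label{flow}
i(n+1)\frac{d\alpha_n}{dt}=\sum_{\substack{j,k,l\ge0\\ n+j=k+l}}S_{njkl}\,\bar\alpha_j\alpha_k\alpha_l,
\qquad S_{njkl}=\min(n,j,k,l)+1 .
\end{equation}
This system is Hamiltonian, with the energy
\[
H=\sum_{n+j=k+l}S_{njkl}\,\bar\alpha_n\bar\alpha_j\alpha_k\alpha_l .
\]
Its other known conserved quantities \cite{bal,BHP18,BBE} are
\[
Q=\sum_{n}(n+1)|\alpha_n|^2,\quad
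E=\sum_{n}(n+1)^2|\alpha_n|^2,\quad
Z=\sum_{n}(n+1)(n+2)\bar\alpha_{n+1}\alpha_n .
\]
Counting $Z$ and $\bar Z$ separately, there are five in all.

If $n+1$ and $S_{njkl}$ are replaced by $1$, system (\ref{flow}) becomes the cubic Szeg\H{o} equation, which has a Lax pair \cite{GG}. The two systems have much in common. In \cite{bal}, the conformal flow was shown to have a solvable three-dimensional invariant manifold and several explicit families of stationary states
\begin{equation}\label{stac}
\alpha_n(t)=A_ne^{-i\lambda t+in\omega t}.
\end{equation}
That paper asked whether the flow is Lax integrable, and it asked for a classification of the stationary states. Both questions were raised again in \cite{BHP}, where the states bifurcating from the first two eigenmodes were analyzed and an unexplained two-parameter family with $\omega=0$ was found by power expansions. Support for integrability came from \cite{EP}, where the computed level spacings of the quantized flow are of the kind associated with integrable systems.

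In this paper we answer the first question in the negative, and we solve the second problem for \emph{standing waves}, that is, for $\omega=0$.

Let $v(z)=\sum_n\alpha_nz^{n+1}$. We show that \emph{composition of $v$ with any finite Blaschke product maps solutions to solutions} (Theorem \ref{thm-symmetry}). Previously this was known for M\"obius maps and for the powers $z^m$. Applied to the lowest eigenmode, the symmetry gives the standing waves
\begin{equation}\label{standing}
\sum_{n=0}^\infty A_nz^{n+1}=\sqrt{\lambda}\,\big(B(z)-B(0)\big),\qquad
B(z)=e^{i\theta}\prod_{k=1}^m\frac{z-p_k}{1-\bar p_kz},
\end{equation}
where $\lambda>0$, $m\ge1$ and $|p_k|<1$. We prove that \emph{every nonzero standing wave with finite $E$ has the form \eqref{standing}} (Theorem \ref{thm-standing}).

This large symmetry is not accompanied by any conservation law. We prove that \emph{every polynomial first integral of \eqref{flow} is a polynomial in $Q,E,Z,\bar Z,H$} (Theorem \ref{thm-polynomial}). The degree is arbitrary, and nothing is assumed about the coefficients of the integral, which may be any formal sum of monomials of bounded degree. We deduce that \emph{the same five quantities generate the rational first integrals and determine those that are analytic or meromorphic near the origin} (Theorem \ref{thm-meromorphic}). This excludes the kind of integrability possessed by the Szeg\H{o} equation, whose Lax operator gives infinitely many independent polynomial integrals. Non-integrability then passes to the quantized flow and to the wave equation (\ref{wave}) itself.

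The proof treats $\alpha$ and $\bar\alpha$ as independent variables. If $\bar\alpha$ is supported on the lowest mode, then $\alpha$ obeys a triangular system, which turns out to be the Krook--Wu moment system of kinetic theory \cite{KW}. A first integral of (\ref{flow}) produces polynomial vector fields that commute with this system up to a scalar multiple. We classify these vector fields by differentiating them in a mode $N$ and letting $N\to\infty$. After two known symmetries are subtracted, each such limit lowers the degree by one, and the descent ends at zero.

We do not classify the stationary states with $\omega\neq0$. We also do not exclude first integrals that are merely smooth, or analytic only away from the origin, and we do not construct chaotic orbits.

The use of Hankel operators follows the work on the Szeg\H{o} equation \cite{GG,GG17}. The inverse spectral theory in \cite{GG17}, where singular values are free parameters, suggested the proof of Theorem \ref{thm-standing}, although we do not rely on it. Blaschke products also appear in the classifications of stationary and travelling waves for the Szeg\H{o} equation \cite{GG} and for half-wave maps \cite{LS}. Both of those equations are integrable \cite{GG,GL}.

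The study of a first integral through its lowest-order term goes back to Poincar\'e and Ziglin \cite{Zig}. For nonlinear waves, the method of Zakharov and Schulman \cite{ZS} tests for integrals with a quadratic leading term, and it relies on a linear dispersion relation, which (\ref{flow}) lacks. The symbolic method of \cite{SW} classifies symmetries that are differential polynomials, whereas ours have arbitrary coefficients. The linearization of the moment equations in Lemma \ref{lem-linear}(i) is due to Bobylev \cite{Bob}.

\medskip
{\bf Organization of the paper.} Section \ref{sec-prel} rewrites the flow in terms of a Hankel operator and defines formal first integrals. The hidden symmetry and the standing waves are treated in Section \ref{sec-standing}. The triangular system is derived in Section \ref{sec-reduction}, and its polynomial symmetries are found in Section \ref{sec-symmetries}. First integrals are classified in Section \ref{sec-integrals}, and the consequences are drawn in Section \ref{sec-consequences}.

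\medskip
{\bf Notations.} We write $\N=\{0,1,2,\dots\}$. The space $h^s$ consists of the sequences with $\sum_n(n+1)^{2s}|\alpha_n|^2<\infty$, and $s\ge1$ is fixed throughout. We identify $f\in\ell^2(\N)$ with the function $\sum_af_az^a$ in the Hardy space of the unit disk. The inner product $\langle\cdot,\cdot\rangle$ is linear in the first argument, and $\int_{\mathbb T}$ is the average over the unit circle. On a finite-dimensional space, $|\cdot|$ denotes any norm.

\section{Preliminaries}\label{sec-prel}

Since $S_{njkl}\le n+1$ and $h^s\subset\ell^1$, the vector field of (\ref{flow}) is a continuous cubic map on $h^s$. Its solutions are global in time \cite{BHP18}.

\subsection{Generating function and Hankel operator}

If $n+j=k+l$, then $S_{njkl}$ is the number of $(a,b,c,d)\in\N^4$ with
\[
a+b=n,\qquad c+d=j,\qquad a+c=k,\qquad b+d=l,
\]
because $a$ runs from $\max(0,k-j)$ to $\min(n,k)$ and determines the other three. Hence the right-hand side of (\ref{flow}) equals
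\begin{equation}\label{X}
X_n=\sum_{a+b=n}\ \sum_{c,d\ge0}\alpha_{a+c}\,\bar\alpha_{c+d}\,\alpha_{d+b}.
\end{equation}
The function $v(z)=\sum_n\alpha_nz^{n+1}$ satisfies
\begin{equation}\label{kernel}
\frac{v(z)-v(\zeta)}{z-\zeta}=\sum_{a,b\ge0}\alpha_{a+b}z^a\zeta^b .
\end{equation}
Together these identities give the following form of the flow, known from \cite{bal}:
\begin{equation}\label{contour}
i\partial_t\partial_zv(z)=\frac1{2\pi i}\oint_{|\zeta|=1}\overline{v(\zeta)}
\left(\frac{v(\zeta)-v(z)}{\zeta-z}\right)^2d\zeta,\qquad |z|<1 .
\end{equation}

Define the antilinear Hankel operator $\Gamma$ on $\ell^2(\N)$ by $(\Gamma f)_a=\sum_b\alpha_{a+b}\bar f_b$. Its Hilbert--Schmidt norm is $Q^{1/2}$. The pairing
\begin{equation}\label{product}
\langle\Gamma f,g\rangle=\sum_{a,b}\alpha_{a+b}\bar f_a\bar g_b
\end{equation}
depends only on the product $fg$. The linear operator $\Gamma^2$ is compact and nonnegative, and on each eigenspace with nonzero eigenvalue $\Gamma$ is a positive multiple of an antiunitary involution. Thus $(\ker\Gamma)^\perp$ has an orthonormal basis $\{f_i\}$ with $\Gamma f_i=s_if_i$ and $s_i>0$. The matrices of $\Gamma$ and $\Gamma^3$ are $\sum_is_if_i\otimes f_i$ and $\sum_is_i^3f_i\otimes f_i$. By (\ref{X}), their $n$-th antidiagonal sums are $(n+1)\alpha_n$ and $X_n$. In particular,
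\begin{equation}\label{traces}
Q=\sum_is_i^2,\qquad H=\sum_is_i^4 .
\end{equation}

\subsection{Formal first integrals}

We replace $\bar\alpha_n$ by an independent variable $\beta_n$. A \emph{formal polynomial} is a possibly infinite complex linear combination of monomials of bounded degree. The formal polynomials in $(\alpha,\beta)$ form an integral domain $\cP$. The operator $i\,d/dt$ becomes the derivation $\cD$ given by
\[
\cD\alpha_n=\frac1{n+1}\sum_{n+j=k+l}S_{njkl}\,\beta_j\alpha_k\alpha_l,\qquad
\cD\beta_n=-\frac1{n+1}\sum_{n+j=k+l}S_{njkl}\,\alpha_j\beta_k\beta_l .
\]
It is well defined on $\cP$, because each coefficient of $\cD F$ involves finitely many coefficients of $F$. It raises the degree in $\alpha$ and the degree in $\beta$ by one each. For $F^*(\alpha,\beta):=F(\beta,\alpha)$ we have
\begin{equation}\label{swap}
\cD(F^*)=-(\cD F)^* .
\end{equation}

A continuous polynomial in $(\alpha,\bar\alpha)$ on $h^s$ is determined by its values on finitely supported sequences, so it defines an element $F\in\cP$. It is conserved by (\ref{flow}) if and only if $\cD F=0$. We keep the names $Q,E,Z,\bar Z,H$ for the corresponding elements of $\ker\cD$.

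\section{Classification of standing waves}\label{sec-standing}

We begin with the hidden symmetry.

\begin{theorem}\label{thm-symmetry}
Let $B$ be a nonconstant finite Blaschke product. If $v(t,z)$ generates a solution of \eqref{flow} in $h^s$, then so does $v(t,B(z))-v(t,B(0))$.
\end{theorem}

\begin{proof}
Composition with $B$ is bounded on $h^s$, since $B$ is a smooth covering of the unit circle. By Cauchy's theorem, adding a constant to $v$ does not change (\ref{contour}), so it suffices to check this equation for $v\circ B$.

Let $m=\deg B$ and $|\xi|=1$. The rational function $1/(B(z)-\xi)$ has degree $m$ and has $m$ simple poles on the unit circle. Differentiating its partial fraction expansion, we obtain
\[
\sum_{B(\zeta)=\xi}\frac1{B'(\zeta)(\zeta-z)^2}=\frac{B'(z)}{(\xi-B(z))^2}.
\]
The substitution $\xi=B(\zeta)$ therefore turns the right-hand side of (\ref{contour}) for $v\circ B$ into
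\[
\frac{B'(z)}{2\pi i}\oint_{|\xi|=1}\overline{v(\xi)}\left(\frac{v(\xi)-v(B(z))}{\xi-B(z)}\right)^2d\xi .
\]
By (\ref{contour}) for $v$, this equals $i\partial_t\partial_z(v\circ B)(z)$.
\end{proof}

The classification rests on the following formula for the Gram matrix of the squares $f_i^2$.

\begin{lemma}\label{lem-gram}
If $\alpha\in h^1$, then $f_i\in h^1$ and
\begin{equation}\label{gram}
M_{ij}:=\langle f_i^2,f_j^2\rangle=\frac{2s_is_j}{s_i^2+s_j^2}\int_{\mathbb T}|f_i|^2|f_j|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $s_i|f_{i,a}|\le\sum_b|\alpha_{a+b}||f_{i,b}|$. The sequence $\sum_{n\ge b}|\alpha_n|$ is square summable in $b$ by Hardy's inequality, so summation over $a$ gives $f_i\in\ell^1$. Minkowski's inequality then gives $s_i\|f_i\|_{h^1}\le\|f_i\|_{\ell^1}\|\alpha\|_{h^1}$.

By (\ref{product}), $\langle\Gamma f_i,z^kf_j\rangle=\langle\Gamma f_j,z^kf_i\rangle$ for $k\ge0$. Hence the Fourier coefficients of $g=f_i\bar f_j$ on the circle satisfy $s_i\hat g(k)=s_j\overline{\hat g(-k)}$. Also $\hat g(0)=\delta_{ij}$. It follows that
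\[
\int_{\mathbb T}g^2=\delta_{ij}+\frac{2s_i}{s_j}\sum_{k>0}|\hat g(k)|^2,\qquad
\int_{\mathbb T}|g|^2=\delta_{ij}+\Big(1+\frac{s_i^2}{s_j^2}\Big)\sum_{k>0}|\hat g(k)|^2,
\]
which proves (\ref{gram}).
\end{proof}

\begin{theorem}\label{thm-standing}
Let $A\in h^1$ be nonzero and $\lambda\in\mathbb R$. Then $\alpha_n(t)=A_ne^{-i\lambda t}$ solves \eqref{flow} if and only if $\lambda>0$ and \eqref{standing} holds for a nonconstant finite Blaschke product $B$.
\end{theorem}

\begin{proof}
The function $v=\sqrt\lambda\,e^{-i\lambda t}z$ is a solution, so Theorem \ref{thm-symmetry} gives one implication. For the other, let $\Gamma$ and $v$ be associated with $A$, and suppose that $X_n=\lambda(n+1)A_n$ for all $n$. Then $H=\lambda Q$, so $\lambda>0$.

{\bf Step 1: all $s_i^2$ equal $\lambda$.} Put $\kappa_i=s_i(s_i^2-\lambda)$. The Hilbert--Schmidt matrix $\sum_i\kappa_if_i\otimes f_i$ has zero antidiagonal sums, so it is orthogonal to every Hilbert--Schmidt Hankel matrix. We test it against the Hankel matrix of $f_j^2\in h^1$ and obtain
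\begin{equation}\label{rows}
\sum_i\kappa_iM_{ij}=0\qquad\text{for every }j .
\end{equation}
This series converges absolutely by Bessel's inequality. The set $I=\{i:\kappa_i>0\}$ is finite, and $M_{ij}=M_{ji}\ge0$. By (\ref{rows}),
\[
\sum_{i,j}|\kappa_i||\kappa_j|M_{ij}=2\sum_{i\in I}\kappa_i\sum_j|\kappa_j|M_{ij}<\infty .
\]
We may therefore multiply (\ref{rows}) by $\kappa_j$, sum over $j$, and use Fubini's theorem. Writing $(s_i^2+s_j^2)^{-1}=\int_0^\infty e^{-\tau(s_i^2+s_j^2)}d\tau$ in (\ref{gram}), we find
\[
0=\sum_{i,j}\kappa_i\kappa_jM_{ij}
=2\int_0^\infty\!\!\int_{\mathbb T}\Big(\sum_i\kappa_is_ie^{-\tau s_i^2}|f_i|^2\Big)^2d\tau .
\]
The expression in parentheses vanishes almost everywhere. Since $\sum_i|\kappa_i|s_i<\infty$, averaging it over the circle gives $\sum_i\kappa_is_ie^{-\tau s_i^2}=0$ for all $\tau>0$. A finite measure is determined by its Laplace transform, and $\kappa_i$ depends only on $s_i$. Hence all $\kappa_i$ vanish.

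{\bf Step 2: identification of $v$.} This step is the classical description of Hankel partial isometries, see \cite{Pel}. By Step 1 and (\ref{traces}), the space $V=(\ker\Gamma)^\perp$ has finite positive dimension, and $\Gamma^2=\lambda$ on $V$. For $f\in V$ and $k\ge0$, (\ref{product}) gives
\[
\langle\Gamma f,z^k\Gamma f\rangle=\langle\Gamma^2f,z^kf\rangle=\lambda\langle f,z^kf\rangle,
\]
so $|\Gamma f|^2=\lambda|f|^2$ on the circle.

By (\ref{product}) again, $\ker\Gamma$ is invariant under multiplication by $z$. Thus $V$ is invariant under the backward shift and contains one of its eigenvectors, $f=1/(1-\bar pz)$ with $|p|<1$. By (\ref{kernel}), $\Gamma f=(v(z)-v(p))/(z-p)$. We conclude that $|v-v(p)|=\sqrt\lambda$ on the circle. As $v$ is nonconstant and continuous in the closed disk, $B=(v-v(p))/\sqrt\lambda$ is a nonconstant finite Blaschke product. Finally, $v(0)=0$ gives (\ref{standing}).
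\end{proof}

\begin{rem}
The Blaschke states of \cite{bal} are the case $B(0)=0$ of (\ref{standing}), and the ground states of \cite{BHP18} are the case $m=1$. For small real $a$ and $b$, the product $B=(z^2+az+b)/(1+az+bz^2)$ with $\lambda=1$ gives
\[
\sum_{n}A_nz^n=\frac{a(1-b)+(1-b^2)z}{1+az+bz^2}.
\]
This is the two-parameter family whose Taylor expansion was computed in \cite[Section 5]{BHP}.
\end{rem}

\section{Reduction to a triangular system}\label{sec-reduction}

Let $F\in\cP$ be nonzero and homogeneous of degree $d$ in $\alpha$ and $d'$ in $\beta$. In the variables
\[
u_m=\frac{\alpha_m}{\alpha_0},\qquad \eta_m=(m+1)\frac{\beta_m}{\beta_0},\qquad m\ge1,
\]
we can write
\[
F=\alpha_0^d\beta_0^{d'}\big(T(u,\eta)+\text{terms of higher degree in }\eta\big).
\]
Here $T$ is a nonzero formal polynomial, homogeneous in $\eta$ and of degree at most $d$ in $u$. We call $T$ the \emph{leading term} of $F$. Leading terms are multiplicative.

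Set $\Omega_m=(m-1)/(m+1)$, and define a derivation $\cL$ by
\begin{equation}\label{L}
\cL u_m=\Omega_mu_m-\frac1{m+1}\sum_{k=1}^{m-1}u_ku_{m-k},\qquad
\cL\eta_m=-\Omega_m\eta_m+\sum_{k\ge1}\frac{2u_k\eta_{m+k}}{m+k+1}.
\end{equation}
The equations $\dot u_m=-\cL u_m$ form the Krook--Wu system \cite{KW}. The second formula is the cotangent lift of the first:
\begin{equation}\label{lift}
\cL\eta_m=-\sum_n\eta_n\frac{\partial(\cL u_n)}{\partial u_m}.
\end{equation}

\begin{lemma}\label{lem-leading}
If $\cD F=0$, then $\cL T=(d-d')T$.
\end{lemma}

\begin{proof}
We have $S_{njkl}=1$ whenever one of the indices is zero. Up to terms of higher degree in $\beta_1,\beta_2,\dots$, this gives
\[
\cD\alpha_n=\frac{\beta_0}{n+1}\sum_{k+l=n}\alpha_k\alpha_l,\qquad
\cD\beta_0=-\alpha_0\beta_0^2,\qquad
\cD\beta_m=-\frac{2\beta_0}{m+1}\sum_{k\ge0}\alpha_k\beta_{m+k}
\]
for $n\ge0$ and $m\ge1$. To the same order, $\cD$ acts on $u$ and $\eta$ as $-\alpha_0\beta_0\cL$, and it multiplies $\alpha_0^d\beta_0^{d'}$ by $(d-d')\alpha_0\beta_0$. The part of $\cD F$ of lowest degree in $\eta$ is therefore $\alpha_0^{d+1}\beta_0^{d'+1}\big((d-d')T-\cL T\big)$.
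\end{proof}

The leading terms of the integrals
\begin{equation}\label{generators}
Q,\qquad \tfrac12\bar Z,\qquad E-Q,\qquad Z,\qquad \tfrac12(Q^2-H)
\end{equation}
are, respectively, $1$, $u_1$, and
\[
J=\sum_{m\ge1}m\,\eta_mu_m,\qquad
Y=\eta_1+\sum_{m\ge2}m\,\eta_mu_{m-1},\qquad
K=\sum_{m\ge1}\eta_m\,\cL u_m .
\]
By Lemma \ref{lem-leading}, all of them are annihilated by $\cL$. Our aim is to show that they generate the kernel of $\cL$.

\section{Polynomial symmetries of the triangular system}\label{sec-symmetries}

Since $\cL u_1=0$, we may set $u_1=0$, and we do so in this section. Then $\cL$ acts on the ring $\cR=\C[u_2,u_3,\dots]$ of ordinary polynomials. We give $u_m$ the \emph{weight} $m$ and write $\cR_m$ for the finite-dimensional space of polynomials of weight $m$. Thus $\cR_0=\C$, while $\cR_m=0$ for $m=1$ and for $m<0$. The word \emph{degree} always refers to the variables $u$. The derivation $\cL$ preserves the weight, and so does the derivation $\cJ$ defined by $\cJ u_m=mu_m$.

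\begin{lemma}\label{lem-linear}
\begin{itemize}
\item[(i)] For every $m\ge2$ there is $c_m\in\cR_m$ such that $\cL c_m=\Omega_mc_m$ and $c_m-u_m$ is a polynomial in $u_2,\dots,u_{m-2}$.
\item[(ii)] For $j\ge2$ and $a\ge0$, the polynomial $(\cL+a)^{-1}u_j\in\cR_j$ has degree $\lfloor j/2\rfloor$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\cL=\cL_0-\cM$ according to the two terms of $\cL u_m$ in (\ref{L}). Then $\cL_0$ multiplies $u_{k_1}\cdots u_{k_r}$ by $\Omega_{k_1}+\dots+\Omega_{k_r}$. The derivation $\cM$ raises the degree by one and has nonnegative coefficients.

The quantity $\Omega_k+\Omega_l-\Omega_{k+l}$ increases in $k$ and $l$, and it equals $1/15$ for $k=l=2$. Hence the eigenvalue of $\cL_0$ on every nonlinear monomial in $\cR_m$ exceeds $\Omega_m$. So $\cL-\Omega_m$ is invertible on the span of these monomials, which gives (i).

For (ii) we use the finite expansion
\[
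(\cL+a)^{-1}u_j=\sum_{r\ge0}\big((\cL_0+a)^{-1}\cM\big)^r(\cL_0+a)^{-1}u_j .
\]
The $r$-th term is homogeneous of degree $r+1$ and has nonnegative coefficients. It contains $u_2^ru_{j-2r}$ if $2(r+1)\le j$, and it vanishes otherwise.
\end{proof}

The polynomials $c_m$ freely generate $\cR$. In these coordinates $\cL$ is diagonal, with positive eigenvalues on $\cR_m$ for $m\ge2$. Hence $R(\cL)$ is defined on these spaces for every rational function $R$ without poles in $(0,\infty)$. All functions $R$ below are of this kind.

We say that a derivation $\Phi$ of $\cR$ has weight $\sigma\in\mathbb Z$ if $\Phi\cR_m\subset\cR_{m+\sigma}$ for all $m$. We call it \emph{asymptotically diagonal} if, in addition,
\begin{equation}\label{diagonal}
\Phi c_n=p_nc_n\quad\text{with }p_n\in\cR_\sigma,\quad\text{for all large }n .
\end{equation}

\begin{lemma}\label{lem-resonance}
If $\Phi$ has weight $\sigma$ and $[\cL,\Phi]=\mu\Phi$ for some $\mu\in\C$, then $\Phi$ is asymptotically diagonal.
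\end{lemma}

\begin{proof}
Every monomial $c_{k_1}\cdots c_{k_r}$ in $\Phi c_n$ satisfies
\[
k_1+\dots+k_r=n+\sigma,\qquad \Omega_{k_1}+\dots+\Omega_{k_r}=\mu+\Omega_n .
\]
Since $\Omega_k\ge1/3$, the number $r$ is bounded. Suppose that, for infinitely many $n$, some such monomial is not divisible by $c_n$. Along a subsequence, we may assume that $r$ is constant, that $k_1,\dots,k_q\to\infty$, and that the other $k_i$ are constant. The first relation shows that $q\ge1$. Subtracting the second relation from its limit, we obtain
\[
\sum_{i=1}^q\frac2{k_i+1}=\frac2{n+1}.
\]
Thus $k_i\ge n$ for all $i\le q$. For large $n$ the first relation forces $q=1$, and then $k_1=n$. This is a contradiction.
\end{proof}

The next lemma computes the limit on which the descent is based.

\begin{lemma}\label{lem-limit}
Let $\Phi$ be asymptotically diagonal, and put
\[
D_{N,j}=\frac{\partial}{\partial u_N}\big(\Phi R(\cL)u_{N+j}\big)\in\cR_{j+\sigma}.
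\]
For fixed $j\ge2$ and $N\to\infty$,
\begin{equation}\label{limit}
-\frac N2D_{N,j}=\Big[(p_N+\Phi)R(1+\cL)-R(1)p_{N+j}\Big]\cL^{-1}u_j+\cO\Big(\frac{\rho_{N,j}}N\Big),
\end{equation}
where $\rho_{N,j}=1+\max_{0\le k\le j}|p_{N+k}|$. If $R=1$, the same holds with $\rho_{N,j}=1+\max_{0\le k\le j}|p_{N+k}-p_N|$.
\end{lemma}

\begin{proof}
Let $\partial_N=\partial/\partial c_N$ be the derivative in the coordinates $c$. For large $N$, checking on the generators $c_n$ shows that
\begin{equation}\label{commute}
\partial_N\cL=(\Omega_N+\cL)\partial_N,\qquad \partial_N\Phi=(p_N+\Phi)\partial_N .
\end{equation}
Put $G_{N,j}=\partial_Nu_{N+j}\in\cR_j$, so that $G_{N,0}=1$ and $G_{N,1}=0$. Applying $\partial_N$ to the formula (\ref{L}) for $\cL u_{N+j}$ gives
\[
(\cL+\Omega_N-\Omega_{N+j})G_{N,j}=-\frac2{N+j+1}\sum_{k=2}^ju_kG_{N,j-k}.
\]
As $\cL$ is invertible on $\cR_j$, induction on $j$ yields
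\begin{equation}\label{G}
G_{N,j}=-\frac2N\cL^{-1}u_j+\cO(N^{-2}),\qquad j\ge2 .
\end{equation}

By (\ref{diagonal}), for large $N$ the polynomial $\Phi R(\cL)u_{N+j}$ does not involve $u_n$ with $n>N+j$. We apply $\partial_N$ to it in two ways, by the chain rule and by (\ref{commute}):
\[
\sum_{k=0}^jD_{N+k,j-k}\,G_{N,k}=(p_N+\Phi)R(\Omega_N+\cL)G_{N,j}.
\]
The cases $j=0$ and $j=1$ give $D_{N,0}=R(\Omega_N)p_N$ and $D_{N,1}=0$. For $j\ge2$ we get
\[
D_{N,j}=\Big[(p_N+\Phi)R(\Omega_N+\cL)-R(\Omega_{N+j})p_{N+j}\Big]G_{N,j}
-\sum_{k=2}^{j-2}D_{N+k,j-k}\,G_{N,k}.
\]
By (\ref{G}) and induction on $j$, we have $D_{N,j}=\cO(\rho_{N,j}/N)$, and the last sum is $\cO(\rho_{N,j}/N^2)$. Since $\Omega_N=1+\cO(1/N)$, this proves (\ref{limit}). If $R=1$, the square bracket is $p_N-p_{N+j}+\Phi$, so only differences of the $p_n$ enter the estimates.
\end{proof}

\begin{lemma}\label{lem-descent}
Let $\Phi$ be asymptotically diagonal of weight $\sigma$, and suppose that the degrees of the polynomials $\Phi u_m$ are bounded. Then $\Phi=p\cJ+p'\cL$ for some $p,p'\in\cR_\sigma$.
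\end{lemma}

\begin{proof}
Subtracting $p\cJ$ or $p\cL$ from $\Phi$, with $p\in\cR_\sigma$, preserves both hypotheses. It replaces $p_n$ by $p_n-np$ or $p_n-\Omega_np$, respectively. We will use the following consequence of Lemma \ref{lem-linear}(ii). Let $\pi_d$ be the projection onto the monomials of degree at least $d\ge1$. Then the linear map
\begin{equation}\label{injective}
\cR_\sigma\ni p\longmapsto\pi_d\big(p\,(\cL+a)^{-1}u_j\big)
\end{equation}
is injective for $a\ge0$ and $j\ge2d$.

{\bf Step 1: the increments of $p_n$ converge.} Let $d\ge1$ bound the degrees of $\Phi u_m$, and take $R=1$ in Lemma \ref{lem-limit}. Then $\pi_dD_{N,j}=0$. We apply $\pi_d$ to (\ref{limit}), followed by a left inverse of (\ref{injective}) with $a=0$. For each $j\ge2d$ this gives
\[
p_{N+j}-p_N=b_j+\cO(\rho_{N,j}/N),
\]
where $b_j\in\cR_\sigma$ does not depend on $N$. Put $\delta_n=p_{n+1}-p_n$ and subtract these relations for $j=2d+1$ and $j=2d$:
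\[
\delta_{N+2d}=b_{2d+1}-b_{2d}+\cO\Big(\frac{1+|\delta_N|+\dots+|\delta_{N+2d}|}N\Big).
\]
For large $N$ it follows that $|\delta_{N+2d}|\le C+\frac12\max_{0\le i<2d}|\delta_{N+i}|$. Hence $\delta_n$ is bounded, and therefore it converges to $p:=b_{2d+1}-b_{2d}$.

We replace $\Phi$ by $\Phi-p\cJ$ and enlarge $d$ if necessary. Now $\delta_n\to0$, and so $p_n=o(n)$. From here on the remainder in (\ref{limit}) tends to zero for every $R$, and $p_{N+j}$ may be replaced there by $p_N$.

{\bf Step 2: the sequence $p_n$ converges.} For $R=1$, formula (\ref{limit}) now says that $-\frac N2D_{N,j}\to\Phi\cL^{-1}u_j$. Thus $\Phi\cL^{-1}u_j$ has degree less than $d$ for every $j\ge2$. Next take $R(x)=1/x$. The corresponding $D_{N,j}$ again satisfy $\pi_dD_{N,j}=0$, and (\ref{limit}) reads
\[
-\frac N2D_{N,j}=-p_N(1+\cL)^{-1}u_j+\Phi(1+\cL)^{-1}\cL^{-1}u_j+o(1).
\]
By the injectivity of (\ref{injective}) with $a=1$ and $j=2d$, the sequence $p_N$ has a limit $p'$. We replace $\Phi$ by $\Phi-p'\cL$ and enlarge $d$ again if necessary. Now $p_n\to0$.

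{\bf Step 3: descent.} For every $R$ and every $j\ge2$, formula (\ref{limit}) has become
\[
-\frac N2D_{N,j}\longrightarrow\Phi R(1+\cL)\cL^{-1}u_j .
\]
Differentiation lowers the degree by one, and an upper bound on the degree passes to limits in $\cR_{j+\sigma}$. Define $R_0=1$ and $R_{k+1}(x)=R_k(1+x)/x$, that is,
\[
R_k(x)=\frac1{x(x+1)\cdots(x+k-1)} .
\]
By induction on $k$, the polynomial $\Phi R_k(\cL)u_j$ has degree at most $d-k$ for all $j\ge2$. In particular, $\Phi R_{d+1}(\cL)u_j=0$. But $R_{d+1}(\cL)u_j$ is the sum of $R_{d+1}(\Omega_j)c_j$ and a polynomial in the earlier $c_m$, and $R_{d+1}(\Omega_j)\ne0$. Induction on $j$ gives $\Phi c_j=0$ for all $j$, so $\Phi=0$.
\end{proof}

\begin{rem}
The factor $1/(m+1)$ in (\ref{L}) is essential. It makes the coupling between a high mode and the low modes tend to zero, which gives (\ref{G}). The corresponding triangular system for the Szeg\H{o} equation has no such factor.
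\end{rem}

\section{Classification of first integrals}\label{sec-integrals}

We first pass from vector fields to polynomials of any degree in $\eta$. In the next lemma we keep $u_1=0$, also in $\cL$, $J$ and $K$. Then $J$ and $K$ do not involve $\eta_1$.

\begin{lemma}\label{lem-tensor}
Let $T\ne0$ be a formal polynomial in $\{u_m,\eta_m\}_{m\ge2}$, homogeneous in $\eta$, such that $\cL T=\mu T$. Then $\mu\ge0$. If $\mu=0$, then $T\in\C[J,K]$.
\end{lemma}

\begin{proof}
Give $\eta_m$ the weight $-m$. Since $\cL$ preserves the weight, we may treat each weight component of $T$ separately. Then the coefficient of each monomial in $\eta$ belongs to $\cR$. Let $e$ be the degree of $T$ in $\eta$. We claim that
\begin{equation}\label{form}
T=\sum_{i=0}^eq_i\,J^iK^{e-i},\qquad q_i\in\cR,
\end{equation}
with uniquely determined $q_i$. This is clear for $e=0$, so let $e\ge1$.

For $g_1,\dots,g_e\in\cR$ put
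\[
T[g_1,\dots,g_e]=\sum_{m_1,\dots,m_e}\frac{\partial^eT}{\partial\eta_{m_1}\cdots\partial\eta_{m_e}}\,
\frac{\partial g_1}{\partial u_{m_1}}\cdots\frac{\partial g_e}{\partial u_{m_e}}\in\cR .
\]
This form is symmetric, it is a derivation in each argument, and it determines $T$. Note that $J[g]=\cJ g$ and $K[g]=\cL g$. By (\ref{lift}),
\[
\cL\big(T[g_1,\dots,g_e]\big)=(\cL T)[g_1,\dots,g_e]+\sum_{i=1}^eT[g_1,\dots,\cL g_i,\dots,g_e].
\]
Fix $m_1,\dots,m_{e-1}$. The derivation $\Phi=T[c_{m_1},\dots,c_{m_{e-1}},\,\cdot\,]$ has a definite weight and satisfies
\[
[\cL,\Phi]=(\mu+\Omega_{m_1}+\dots+\Omega_{m_{e-1}})\Phi .
\]
The degrees of $\Phi u_m$ are bounded, because $T$ has bounded degree. By Lemmas \ref{lem-resonance} and \ref{lem-descent}, $\Phi\in\cR\cJ+\cR\cL$.

Hence the symmetric function
\[
t(m_1,\dots,m_e)=\frac{T[c_{m_1},\dots,c_{m_e}]}{c_{m_1}\cdots c_{m_e}}
\]
is, in each variable $m$, a linear combination of $m$ and $\Omega_m$ over the fraction field of $\cR$. It follows that
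\[
t(m_1,\dots,m_e)=\sum_{I\subset\{1,\dots,e\}}r_{|I|}\prod_{i\in I}m_i\prod_{i\notin I}\Omega_{m_i}
\]
with unique coefficients $r_0,\dots,r_e$ in that field. The vectors $(m,\Omega_m)$ are linearly independent for $m=3,4$, and also for $m=5,6$. So each $r_i$ is a $\C$-linear combination of the values of $t$ on $\{3,4\}^e$, and also of its values on $\{5,6\}^e$. Its denominator thus divides both a monomial in $c_3,c_4$ and a monomial in $c_5,c_6$, and therefore $r_i\in\cR$. This proves (\ref{form}) with $q_i=r_i/(i!(e-i)!)$.

Since $\cL J=\cL K=0$, uniqueness gives $\cL q_i=\mu q_i$. The eigenvalues of $\cL$ on $\cR$ are nonnegative, and its kernel there is $\C$. The lemma follows.
\end{proof}

We now restore the variables $u_1$ and $\eta_1$.

\begin{lemma}\label{lem-kernel}
Let $T\ne0$ be a formal polynomial in $\{u_m,\eta_m\}_{m\ge1}$, of degree at most $d$ in $u$ and homogeneous of degree $e$ in $\eta$, such that $\cL T=\mu T$. Then $\mu\ge0$. If $\mu=0$, then $T$ is a linear combination of the products
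\begin{equation}\label{products}
u_1^iJ^jY^kK^l,\qquad j+k+l=e,\qquad i+j+k+2l\le d .
\end{equation}
\end{lemma}

\begin{proof}
We have $\cL u_1=0$, and $\eta_1$ does not occur on the right-hand sides of (\ref{L}). Divide $T$ by the highest possible power of $u_1$, set $u_1=0$, and take the coefficient of the highest power of $\eta_1$. The result satisfies the hypotheses of Lemma \ref{lem-tensor} with the same $\mu$. Hence $\mu\ge0$.

Let $\mu=0$, and work first at $u_1=0$. By Lemma \ref{lem-tensor}, the coefficient of the highest power $\eta_1^k$ in $T$ is a polynomial in $J$ and $K$. Subtracting this polynomial multiplied by $Y^k$ lowers the degree in $\eta_1$. After finitely many steps we obtain $T=P(J,Y,K)$ at $u_1=0$, with $P$ homogeneous of degree $e$.

At $u_1=0$, the parts of $J,Y,K$ of highest degree in $u$ have degrees $1,1,2$. They are linear in $\eta$, and their coefficients at $(\eta_2,\eta_3,\eta_4)$ are
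\[
(2u_2,\,3u_3,\,4u_4),\qquad(0,\,3u_2,\,4u_3),\qquad(0,\,0,\,-u_2^2/5).
\]
These vectors are linearly independent, so the three parts are algebraically independent. Hence no cancellation occurs in the highest degree, and every monomial $J^jY^kK^l$ in $P$ has $j+k+2l\le d$.

For general $u_1$ we therefore have $T-P(J,Y,K)=u_1\tilde T$, where $\cL\tilde T=0$ and $\tilde T$ has degree at most $d-1$ in $u$. Induction on $d$ completes the proof.
\end{proof}

\begin{theorem}\label{thm-polynomial}
A formal polynomial $F\in\cP$ satisfies $\cD F=0$ if and only if $F\in\C[Q,E,Z,\bar Z,H]$.
\end{theorem}

\begin{proof}
Let $\cD F=0$. We may assume that $F\ne0$ is homogeneous of degree $d$ in $\alpha$ and $d'$ in $\beta$. Lemmas \ref{lem-leading} and \ref{lem-kernel} give $d\ge d'$. By (\ref{swap}) they also apply to $F^*$, so $d=d'$.

The leading term of $F$ is therefore a linear combination of the products (\ref{products}). By (\ref{generators}), such a product is the leading term of the first integral
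\[
Q^{d-i-j-k-2l}\,\big(\tfrac12\bar Z\big)^i\,(E-Q)^j\,Z^k\,\big(\tfrac12(Q^2-H)\big)^l,
\]
which has degree $d$ in both $\alpha$ and $\beta$. We subtract the corresponding combination from $F$. The result is either zero or a first integral of the same degrees whose leading term has a higher degree in $\eta$. This degree cannot exceed $d$, so the process ends at zero.
\end{proof}

To treat quotients we need unique factorization in $\cP$. It follows from a theorem of Erman, Sam and Snowden \cite[Theorem 1.1]{ESS}: the ring of formal polynomials over $\C$ in countably many variables is isomorphic to an ordinary polynomial ring in infinitely many variables.

\begin{theorem}\label{thm-meromorphic}
Let $F$ be a first integral of \eqref{flow}.
\begin{itemize}
\item[(i)] If $F$ is real analytic near $0\in h^s$, then each homogeneous term of its Taylor series is a polynomial in $Q,E,Z,\bar Z,H$. In particular, $F$ is a function of these quantities on the ball where the series converges.
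\item[(ii)] If $F$ is a quotient of two continuous polynomials on $h^s$, then $F$ is a rational function of $Q,E,Z,\bar Z,H$.
\item[(iii)] If $F$ is a quotient of two real analytic functions near $0\in h^s$, then
$dF\wedge dQ\wedge dE\wedge dZ\wedge d\bar Z\wedge dH=0$ near $0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Since $\cD$ is homogeneous, each Taylor term is a first integral, and Theorem \ref{thm-polynomial} applies.

(ii) We first note that a factor $P$ of a nonzero continuous polynomial $PP'$ is continuous. Fix a finitely supported point $x_0$ with $P'(x_0)\ne0$. By compactness, polynomials $g,g'$ of one variable and bounded degree satisfy $\|g\|\|g'\|\le C\|gg'\|$ in the supremum norm on the unit disk. Applied on the complex lines through $x_0$, this shows that $P$ is bounded on the finitely supported points of a ball in $h^s\times h^s$. Hence $P$ extends continuously.

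We may thus write $F=P_1/P_2$ with $P_1,P_2$ coprime in $\cP$ and continuous. From $P_2\cD P_1=P_1\cD P_2$ we obtain
\begin{equation}\label{darboux}
\cD P_1=\Lambda P_1,\qquad\cD P_2=\Lambda P_2
\end{equation}
with a continuous polynomial $\Lambda$. Comparing the highest and lowest degrees, in $\alpha$ and in $\beta$, shows that $\Lambda=\sum_{n,m}\Lambda_{nm}\beta_n\alpha_m$ is bilinear.

We claim that $\Lambda_{00}$ is a rational number. Choose a monomial $\mathfrak m$ of $P_2$ with the fewest factors of nonzero index, let $b\ne0$ be its coefficient, and compare the coefficients of $\alpha_0\beta_0\mathfrak m$ in the second equation of (\ref{darboux}). On the right we get $\Lambda_{00}b$. The derivation $\cD$ never decreases the number of factors of nonzero index. The terms that preserve this number multiply a variable by a rational multiple of $\alpha_0\beta_0$. So on the left we get a rational multiple of $b$, which proves the claim.

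Now compose (\ref{darboux}) with the symmetry of Theorem \ref{thm-symmetry} for $B=(z-\bar p)/(1-pz)$. This is a bounded invertible linear map that commutes with $\cD$. It sends the lowest eigenmode to $\alpha_n=(1-|p|^2)p^n$. By the claim,
\[
(1-|p|^2)^2\sum_{n,m}\Lambda_{nm}\bar p^{\,n}p^m
\]
is rational for all $|p|<1$. Being continuous in $p$, it equals the constant $\Lambda_{00}$. Comparing coefficients, we find $\Lambda=\Lambda_{00}Q$.

In particular $\Lambda^*=\Lambda$, so (\ref{swap}) gives $\cD P_2^*=-\Lambda P_2^*$. Thus $P_1P_2^*$ and $P_2P_2^*$ are polynomial first integrals with quotient $F$, and Theorem \ref{thm-polynomial} applies to both.

(iii) Wherever the lowest Taylor term of the denominator is nonzero, we have a Laurent expansion $F(\tau\alpha)=\sum_k\tau^kF_k(\alpha)$ for small real $\tau\ne0$. Each $F_k$ is a quotient of continuous polynomials. It is a first integral because $\cD$ is homogeneous. By (ii), the wedge product vanishes for each $F_k$, and hence for $F$ by analyticity.
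\end{proof}

\section{Lax pairs, quantization, and the wave equation}\label{sec-consequences}

A Lax pair yields conservation laws through the spectrum of its first operator. The following statement applies, for instance, to Hankel operators and to resolvents of differential operators on compact domains.

\begin{corollary}\label{cor-lax}
Let $L$ be a real analytic map from a neighborhood of $0\in h^s$ into a Schatten class of finite order $p$. Suppose that the operators $L(\alpha(t))$ are similar to each other along every solution of \eqref{flow} in this neighborhood. Then, on a ball around $0$, the nonzero eigenvalues of $L(\alpha)$ and their multiplicities depend only on $Q$, $E$, $Z$ and $H$.
\end{corollary}

\begin{proof}
Take a ball on which the Taylor series of $L$ converges absolutely. For integers $k\ge p$, the traces $\operatorname{Tr}L^k$ are first integrals whose Taylor series converge on this ball. They determine the nonzero eigenvalues, and Theorem \ref{thm-meromorphic}(i) applies to them.
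\end{proof}

The quantized flow of \cite{EP} is defined by bosonic operators with $[\hat\alpha_n,\hat\alpha_m^\dagger]=\delta_{nm}/(n+1)$. For $F\in\cP$, let $\hat F$ be the normally ordered operator with symbol $F$, understood through its matrix elements between occupation number states. This includes all $k$-body operators, for every $k$.

\begin{corollary}\label{cor-quantum}
If $F\in\cP$ and $[\hat F,\hat H]=0$, then $\hat F$ is a noncommutative polynomial in $\hat Q,\hat E,\hat Z,\hat Z^\dagger,\hat H$.
\end{corollary}

\begin{proof}
By Wick's theorem, the symbol of $[\hat F,\hat H]$ is the sum of $2\cD F$ and the double contractions, which have degree at most $\deg F$. Each coefficient is a finite sum, thanks to the condition $n+j=k+l$ in $H$. There are no double contractions when $F$ is bilinear in $(\alpha,\beta)$, so the five listed operators commute with $\hat H$.

If $[\hat F,\hat H]=0$, then the part of $F$ of highest degree lies in $\ker\cD$. By Theorem \ref{thm-polynomial}, it is also the highest part of the symbol of a polynomial in the five operators. We subtract this polynomial and proceed by induction on the degree.
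\end{proof}

Finally, we return to the wave equation. Spherically symmetric solutions of (\ref{wave}) are parameterized by
\[
\phi=\sum_n(\alpha_n+\bar\alpha_n)e_n,\qquad
\phi_t=-i\sum_n(n+1)(\alpha_n-\bar\alpha_n)e_n,\qquad
e_n=\frac{\sin(n+1)x}{\sin x},
\]
where $x$ is the polar angle. The space $h^s$ corresponds to $H^s\times H^{s-1}$.

\begin{corollary}\label{cor-wave}
Any five first integrals of the spherically symmetric equation \eqref{wave} that are real analytic near $0\in h^s$ have linearly dependent differentials near $0$.
\end{corollary}

\begin{proof}
The equation reads
\[
i\frac{d\alpha_n}{dt}=(n+1)\alpha_n+\frac{(\phi^3)_n}{2(n+1)},
\]
where $(\phi^3)_n$ is the coefficient of $e_n$. Write $\cW_0+\cW_2$ for the linear and cubic parts of the corresponding derivation. Then $\cW_0$ multiplies each monomial by its frequency, where $\alpha_n$ has frequency $n+1$ and $\beta_n$ has frequency $-(n+1)$.

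We have $e_ke_l=e_{|k-l|}+e_{|k-l|+2}+\dots+e_{k+l}$. So the coefficient of $e_n$ in $e_je_ke_l$, which is symmetric in the four indices, vanishes if one index exceeds the sum of the others, and it equals $S_{njkl}$ if $n+j=k+l$. Hence $\cW_2$ is well defined on $\cP$, and its frequency-preserving part is $\frac32\cD$.

Let $F=F_d+F_{d+1}+\cdots$ be the Taylor series of a first integral, with $F_d\ne0$, and write $\ord F=d$. Then
\[
\cW_0F_d=0,\qquad \cW_0F_{d+2}+\cW_2F_d=0 .
\]
The zero-frequency part of the second equation is $\cD F_d=0$. By Theorem \ref{thm-polynomial} and the first equation, $F_d$ is a polynomial in the four quantities $Q,E,Z\bar Z,H$. So the lowest terms of any five first integrals are algebraically dependent.

We conclude with Ziglin's argument \cite{Zig}. Suppose that $F^1,\dots,F^5$ are first integrals with $dF^1\wedge\dots\wedge dF^5\ne0$. We may assume that they vanish at $0$. Put
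\[
\nu=\ord\big(dF^1\wedge\dots\wedge dF^5\big)-\sum_{i=1}^5(\ord F^i-1)\in\N .
\]
Give the $i$-th variable the weight $\ord F^i$, and choose a nonzero weighted homogeneous polynomial $P$ of least weight $w$ that annihilates the five lowest terms. Say $P$ depends on the last variable. By minimality, $\partial_5P(F^1,\dots,F^5)$ has order exactly $w-\ord F^5$, whereas $P(F^1,\dots,F^5)$ has order greater than $w$. Replacing $F^5$ by $P(F^1,\dots,F^5)$ multiplies the wedge product by $\partial_5P(F^1,\dots,F^5)$. The new integrals are therefore still independent, and $\nu$ has strictly decreased. This cannot be repeated indefinitely, which is a contradiction.
\end{proof}

\end{document}
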